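\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\renewcommand{\P}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Zg}{Zg}
\DeclareMathOperator{\GZg}{GZg}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Reduction to stalks]{Geometric purity and a short reduction to stalks}
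\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of G\'omez, Medina-B\'arcenas, Stevenson, Villarreal and Zald\'ivar says that every indecomposable geometrically pure-injective object of a rigidly-compactly generated tt-category comes from a pure-injective object of a tt-stalk. We give a short proof, built from one finite cover of the Balmer spectrum and finitely many cones. It uses no tensor idempotents, no homotopy colimits and no enhancement.

As an application of the same construction, we show that the geometric part of the Ziegler spectrum is always closed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parindent}{0cm}
\setlength{\parskip}{0.8ex}

\section{Introduction}

The spectrum of \cite{Bal05} makes it possible to study a tensor triangulated (tt) category one point at a time, much as one studies a scheme through its local rings. For a rigidly-compactly generated tt-category there is a second space to consider, the Ziegler spectrum. Its points are the indecomposable pure-injective objects, whose relevance to smashing localizations goes back to \cite{Kra00}. It is then natural to ask which of these objects live over a single point of the Balmer spectrum.

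For modules over a commutative ring the answer is classical: an indecomposable pure-injective module has a local endomorphism ring, and is therefore a module over the localization at some prime; see \cite{Zie84}. Over a non-affine scheme one has to use the stalkwise, or \emph{geometric}, purity of \cite{EEO16}. The corresponding indecomposable pure-injective sheaves were described by Prest and Sl\'avik \cite{PS21}.

G\'omez, Medina-B\'arcenas, Stevenson, Villarreal and Zald\'ivar \cite{GMSVZ} brought geometric purity into tt-geometry. Their aim was to study spatiality of the frame of smashing ideals, a property that Barthel and Heard have since shown to fail in general \cite{BH26}. The central result of \cite{GMSVZ} is a reduction to stalks, from which their results on open covers and on smashing ideals are deduced. This note gives a simpler proof of that reduction.

\subsection*{Main results}

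Let $\T$ be a rigidly-compactly generated tt-category with subcategory of compact objects $\T^\omega$. Each prime $\P\in\Spc(\T^\omega)$ gives a quotient functor
\[
\iota_\P^\ast\colon \T\to \T_\P\coloneqq\T/\loc(\P)
\]
to the \emph{tt-stalk} at $\P$, with right adjoint $\iota_{\P,\ast}$. The following notions are those of \cite[Definition 3.9]{GMSVZ}.

\begin{definition}
A map $f$ in $\T$ is a \emph{g-pure monomorphism} if all the maps $\iota_\P^\ast(f)$ are pure monomorphisms. An object is \emph{g-pure-injective} if all g-pure monomorphisms out of it split.
\end{definition}

The result in question is \cite[Theorems 1.3 and 5.1]{GMSVZ}. We prove it as Theorem~\ref{thm-stalks}.

\begin{theorem}\label{intro-stalks}
Every indecomposable g-pure-injective object of $\T$ is isomorphic to $\iota_{\P,\ast}(y)$ for some prime $\P$ and some pure-injective object $y$ of $\T_\P$.
\end{theorem}

The only earlier proof we know is the one in \cite{GMSVZ}. It first shows, by splitting a map $x\to\bigoplus_i \mathbf f_i\otimes x$ made from tensor idempotents, that such an object $x$ comes from one member of any finite cover by quasi-compact opens \cite[Lemma 4.10]{GMSVZ}; compare \cite[Corollary 4.7]{PS21} for sheaves. This step is iterated to produce a nested family of opens, a prime is chosen in their intersection, and the idempotent of that prime is expressed as a colimit along the family. For the last step $\T$ is assumed to come from a stable $\infty$-category.

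We keep from these works the idea of splitting a map into a finite sum, but we let the object determine the cover. If $x$ came from no stalk, then every prime would contain an object with a nonzero map to $x$. Finitely many of these maps suffice for all primes at once. The map from $x$ to the sum of their cones splits on every stalk, but it cannot split in $\T$ because $\End(x)$ is local. There is thus nothing to iterate and no limit to take, and the proof is valid in a bare triangulated category.

The same map gives information on the Ziegler spectrum $\Zg(\T)$ and its subspace $\GZg(\T)$ of g-pure-injective points. The next statement combines Theorem~\ref{thm-closed} and Corollary~\ref{cor-covers}.

\begin{theorem}
The subset $\GZg(\T)$ is closed in $\Zg(\T)$. For any cover of $\Spc(\T^\omega)$ by quasi-compact opens $U_i$, the map
\[
\coprod_i\GZg(\T(U_i))\to\GZg(\T)
\]
is a topological quotient whose components are closed embeddings.
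\end{theorem}

Closedness was proved for quasi-coherent sheaves in \cite[Theorem 4.8]{PS21}, and for $\T$ in \cite[Corollary 5.8]{GMSVZ} under the assumption that it holds on an open cover. The assertion about covers recovers \cite[Theorem 1.4]{GMSVZ}. We do not revisit the application to smashing ideals in \cite[Section 7]{GMSVZ}, which uses Theorem~\ref{intro-stalks} only through its statement.

\section{Preliminaries}

This section lists the standard facts used in the proof of Theorem~\ref{intro-stalks}. Throughout, $\T$ is a rigidly-compactly generated tt-category, not assumed to have an enhancement. Indecomposable objects are nonzero by convention.

\subsection{The Balmer spectrum}

\begin{recollection}\label{rec-spc}
The points of $\Spc(\T^\omega)$ are the prime thick tensor ideals of $\T^\omega$, and the sets
\[
U(c)\coloneqq\{\P\mid c\in\P\},\qquad c\in\T^\omega,
\]
form a basis of opens. This space is quasi-compact \cite[Corollary 2.15]{Bal05}.
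\end{recollection}

\subsection{Finite localizations}

\begin{recollection}\label{rec-loc}
Let $\I$ be a thick subcategory of $\T^\omega$, let $\loc(\I)$ be the localizing subcategory it generates, and let $\iota^\ast\colon\T\to\T/\loc(\I)$ be the Verdier quotient. We use the following facts; see \cite[Section 2]{Nee92}, and also \cite[Theorem 4.3.3]{Nee01} for (c).
\begin{enumerate}
\item The functor $\iota^\ast$ has a fully faithful right adjoint $\iota_\ast$, with essential image
\[
\I^\perp\coloneqq\{x\in\T\mid \Hom(c,x)=0\text{ for all }c\in\I\}.
\]
\item The quotient is compactly generated, and its compact objects are the summands of the objects $\iota^\ast c$ with $c\in\T^\omega$. The induced functor $\T^\omega/\I\to\T/\loc(\I)$ is fully faithful.
\item Every map from a compact object to an object of $\loc(\I)$ factors through an object of $\I$.
\end{enumerate}
\end{recollection}

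\subsection{Purity}

\begin{recollection}\label{rec-purity}
A map $f$ in a compactly generated triangulated category is a \emph{pure monomorphism} if $\Hom(c,f)$ is injective for all compact $c$, and a \emph{phantom} if $\Hom(c,f)=0$ for all compact $c$. Thus split monomorphisms are pure, and in an exact triangle $w\xrightarrow{g}u\xrightarrow{f}v\to\Sigma w$ the map $f$ is a pure monomorphism exactly when $g$ is a phantom.

An object is \emph{pure-injective} if all pure monomorphisms out of it split. The endomorphism ring of an indecomposable pure-injective object is local, since by \cite[Theorem 1.8]{Kra00} it is the endomorphism ring of an indecomposable injective object in a Grothendieck category.
\end{recollection}

\section{Reduction to stalks}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm-stalks}
Let $x\in\T$ be indecomposable and g-pure-injective. Then $x\simeq\iota_{\P,\ast}(y)$ for some $\P\in\Spc(\T^\omega)$ and some pure-injective object $y$ of $\T_\P$.
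\end{theorem}

We first check that purity is compatible with finite localization. This is well known and also appears in \cite[Section 3]{GMSVZ}; we give a direct verification.

\begin{lemma}\label{lem-pure}
In the setting of Recollection~\ref{rec-loc}, both $\iota^\ast$ and $\iota_\ast$ preserve pure monomorphisms. Moreover, if $\iota_\ast y$ is pure-injective, then so is $y$.
\end{lemma}

\begin{proof}
For compact $c$ we have $\Hom(c,\iota_\ast-)\cong\Hom(\iota^\ast c,-)$ with $\iota^\ast c$ compact, so $\iota_\ast$ preserves pure monomorphisms. If $\iota_\ast y$ is pure-injective and $f$ is a pure monomorphism out of $y$, it follows that $\iota_\ast f$ splits. So does $f$, because $\iota_\ast$ is fully faithful.

It remains to see that $\iota^\ast$ sends a phantom $g\colon w\to u$ to a phantom. By Recollection~\ref{rec-loc}(b), it is enough to show that $\iota^\ast(g)\circ h=0$ for every $h\colon\iota^\ast c\to\iota^\ast w$ with $c$ compact. Represent $h$ by a fraction $c\xleftarrow{s}w'\xrightarrow{t}w$ with $\cone(s)\in\loc(\I)$. By Recollection~\ref{rec-loc}(c), the map $c\to\cone(s)$ factors through a map $c\to a$ with $a\in\I$. Let $e\colon c'\to c$ be the fibre of the latter. Then $c'$ is compact, $\iota^\ast(e)$ is invertible, and $e=se'$ for some $e'\colon c'\to w'$. As $g$ is a phantom, we get $\iota^\ast(g)\circ h\circ\iota^\ast(e)=\iota^\ast(gte')=0$.
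\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stalks}]
By Lemma~\ref{lem-pure}, pure monomorphisms are g-pure. Hence $x$ is pure-injective and $\End(x)$ is local. It suffices to find a prime $\P$ with $x\in\P^\perp$: then $x\simeq\iota_{\P,\ast}(y)$ for some $y$ by Recollection~\ref{rec-loc}(a), and $y$ is pure-injective by Lemma~\ref{lem-pure}.

Suppose there is no such prime. This says that the opens $U(c)$ with $\Hom(c,x)\neq0$ cover $\Spc(\T^\omega)$. By quasi-compactness there are nonzero maps $\alpha_i\colon c_i\to x$, for $1\le i\le n$, with $c_i$ compact and such that every prime contains some $c_i$. Complete them to exact triangles $c_i\xrightarrow{\alpha_i}x\xrightarrow{q_i}z_i\to\Sigma c_i$ and consider
\begin{equation}\label{eq-q}
q\coloneqq(q_1,\dots,q_n)\colon x\longrightarrow z_1\oplus\dots\oplus z_n.
\end{equation}

\emph{The map $q$ is a g-pure monomorphism.} Given a prime $\P$, choose $i$ with $c_i\in\P$. Then $\iota_\P^\ast(q_i)$ is invertible, so $\iota_\P^\ast(q)$ is a split monomorphism.

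\emph{The map $q$ does not split.} A retraction would give an equation $\mathrm{id}_x=\sum_i r_iq_i$ with $r_i\colon z_i\to x$. No $r_iq_i$ is invertible, since $r_iq_i\alpha_i=0$ and $\alpha_i\ne0$. But in the local ring $\End(x)$ a sum of non-units is a non-unit.

Together these two statements contradict the g-pure-injectivity of $x$.
\end{proof}

\begin{remark}
One can take $\P$ to be a closed point. Indeed, $\P$ contains a minimal prime $\mathcal M$, which is a closed point of the spectrum \cite[Section 2]{Bal05}, and $\P^\perp\subseteq\mathcal M^\perp$.
\end{remark}

\section{The geometric part of the Ziegler spectrum}

In this section we use the map \eqref{eq-q} a second time, to find equations for the g-pure-injective points of the Ziegler spectrum.

\begin{recollection}
A subcategory of $\T$ is \emph{definable} if it has the form
\[
\D_\Phi\coloneqq\{x\in\T\mid\Hom(\phi,x)=0\text{ for all }\phi\in\Phi\}
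\]
for a set $\Phi$ of maps in $\T^\omega$. This agrees with the definition by coherent functors: if $\phi$ and $\psi$ are consecutive maps in an exact triangle, then the image of $\Hom(\phi,-)$ is the cokernel of $\Hom(\psi,-)$. The \emph{Ziegler spectrum} $\Zg(\T)$ consists of the isomorphism classes of indecomposable pure-injectives, and its closed sets are the intersections with definable subcategories; see \cite{Kra02}. We give the subset $\GZg(\T)$ of g-pure-injective points the subspace topology.
\end{recollection}

\begin{remark}\label{rem-split}
In the setting of Recollection~\ref{rec-loc}, let $x\in\I^\perp$. By adjunction, the map
\[
\Hom(w,x)\to\Hom(\iota^\ast w,\iota^\ast x)
\]
is bijective for every $w\in\T$. In particular, a map $f\colon x\to w$ has a retraction as soon as $\iota^\ast(f)$ has one. With Lemma~\ref{lem-pure}, this shows that $\iota_\ast$ preserves pure-injective objects.
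\end{remark}

\subsection{Locally zero maps}

Call a map $\phi$ in $\T^\omega$ \emph{locally zero} if $\iota_\P^\ast(\phi)=0$ for every prime $\P$.

\begin{theorem}\label{thm-closed}
For an indecomposable pure-injective object $x$ of $\T$, the following are equivalent.
\begin{enumerate}
\item $x$ is g-pure-injective.
\item $x\in\P^\perp$ for some prime $\P$.
\item $\Hom(\phi,x)=0$ for every locally zero map $\phi$ in $\T^\omega$.
\end{enumerate}
In particular, $\GZg(\T)$ is closed in $\Zg(\T)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm-stalks} shows that (a) implies (b).

Assume (b). Then $\iota_\P^\ast x$ is pure-injective by Lemma~\ref{lem-pure}. So a g-pure monomorphism out of $x$ splits in $\T_\P$, and hence in $\T$ by Remark~\ref{rem-split}. This gives (a). If $\phi\colon a\to b$ is locally zero and $\gamma\colon b\to x$ is any map, then $\iota_\P^\ast(\gamma\phi)=0$, so $\gamma\phi=0$ by the same remark. This gives (c).

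Finally, assume that (c) holds and (b) fails. Form the map $q$ of \eqref{eq-q}. As before it does not split, because $\End(x)$ is local. We obtain a contradiction by showing that $q$ is a pure monomorphism. Let $\beta\colon d\to x$ satisfy $q\beta=0$, with $d$ compact. For each $i$ we can write $\beta=\alpha_i\beta_i$ with $\beta_i\colon d\to c_i$. Let $u_i\colon d_i\to d$ be the fibre of $\beta_i$, and form an exact triangle of compact objects
\[
\bigoplus_{i=1}^n d_i\xrightarrow{(u_i)}d\xrightarrow{\ \phi\ }b\longrightarrow\Sigma\bigoplus_{i=1}^n d_i.
\]
Any prime $\P$ contains some $c_i$. For this $i$ the map $\iota_\P^\ast(u_i)$ is invertible, and $\phi u_i=0$ forces $\iota_\P^\ast(\phi)=0$. Thus $\phi$ is locally zero. Since $\beta u_i=0$ for all $i$, the map $\beta$ factors through $\phi$. By (c), $\beta=0$.

Condition (c) describes a definable subcategory, which proves the last assertion.
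\end{proof}

\subsection{Open covers}

\begin{recollection}\label{rec-open}
For a quasi-compact open $U\subseteq\Spc(\T^\omega)$, put $\I_U\coloneqq\bigcap_{\P\in U}\P$ and $\T(U)\coloneqq\T/\loc(\I_U)$. This is a rigidly-compactly generated tt-category with spectrum $U$; see \cite[Theorem 4.1]{BF11} and \cite[Section 3]{Bal05}. The prime corresponding to $\P\in U$ consists of the summands of objects of $\iota^\ast\P$, and the stalk of $\T(U)$ at that prime is $\T_\P$.
\end{recollection}

\begin{corollary}\label{cor-covers}
Let $\{U_i\}_{i\in I}$ be a cover of $\Spc(\T^\omega)$ by quasi-compact opens. Pushforward gives closed embeddings $\GZg(\T(U_i))\to\GZg(\T)$, and the resulting map $\coprod_{i\in I}\GZg(\T(U_i))\to\GZg(\T)$ is a topological quotient.
\end{corollary}

\begin{proof}
Fix $U=U_i$. By Remark~\ref{rem-split}, the fully faithful functor $\iota_\ast$ gives an injection $\Zg(\T(U))\to\Zg(\T)$. It is continuous, since $\Hom(\phi,\iota_\ast y)=0$ if and only if $\Hom(\iota^\ast\phi,y)=0$. To see that it is closed, let $\Psi$ be a set of maps in $\T(U)^\omega$. By Recollection~\ref{rec-loc}(b), the direct sum of any $\psi\in\Psi$ with a suitable zero map is isomorphic to $\iota^\ast\phi$ for some map $\phi$ in $\T^\omega$. These maps $\phi$, together with the identities of the objects of $\I_U$, define the subcategory $\iota_\ast\D_\Psi$.

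The stalks of $\T(U)$ are among those of $\T$, so $\iota^\ast$ preserves g-pure monomorphisms. Hence $\iota_\ast$ preserves g-pure-injectives, by Remark~\ref{rem-split}. As $\GZg(\T(U))$ is closed in $\Zg(\T(U))$ by Theorem~\ref{thm-closed}, we obtain a closed embedding $\GZg(\T(U))\to\GZg(\T)$.

Now choose a finite subcover. A point $x$ of $\GZg(\T)$ lies in some $\P^\perp$, and $\P$ belongs to some member $U$ of the subcover. Since $\I_U\subseteq\P$, we have $x\simeq\iota_\ast y$ with $y\in\T(U)$. The object $y$ is indecomposable, pure-injective by Lemma~\ref{lem-pure}, and right orthogonal to $\iota^\ast\P$. So it is g-pure-injective by Theorem~\ref{thm-closed}. Thus the images of finitely many of our closed embeddings cover $\GZg(\T)$. A subset with closed preimage in every $\GZg(\T(U_i))$ is therefore a finite union of closed sets, and the map is a quotient.
\end{proof}

\section{An example: restriction to an open subset}

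The proof of Theorem~\ref{thm-stalks} uses g-pure-injectivity only in $\T$ itself. An argument that passes to smaller and smaller opens has to keep track of this property along the way. We close with an example showing that the property can be lost, even for an object that is pushed forward from the open in question.

\begin{example}
Let $R=k[[u,v]]$ for a field $k$, let $E$ be the injective hull of $k$, and let $j\colon U\to\Spec(R)$ be the inclusion of the punctured spectrum. Take $\T=\mathbf D(R)$, so that $\T(U)\simeq\mathbf D_{\mathrm{qc}}(U)$, and put $x\coloneqq\mathbf Rj_\ast\mathcal O_U$. Since $\End(x)\cong\End(\mathcal O_U)\cong R$, both $x$ and $\mathcal O_U$ are indecomposable.

The nonzero cohomology modules of $x$ are $R$ and $E$. By Matlis duality, $x\simeq w^\vee$ with $w=x^\vee$, where $(-)^\vee=\Hom_R(-,E)$. Hence
\[
\Hom_\T(-,x)\cong\Hom_R(H^0(-\otimes^{\mathbf L}_R w),E).
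\]
This functor kills phantoms, because tensoring with $w$ preserves them \cite[Proposition 2.10]{BKS19}. So every phantom into $x$ is zero, that is, $x$ is pure-injective. As $\T$ is its own stalk at the closed point, $x$ is g-pure-injective.

On the other hand, $u$ or $v$ acts invertibly on any object pushed forward from a stalk of $\T(U)$, while neither is a unit in $\End(\mathcal O_U)$. By Theorem~\ref{thm-stalks}, the restriction $j^\ast x\simeq\mathcal O_U$ is not g-pure-injective in $\T(U)$.
\end{example}

\end{document}
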